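\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\enspace}
\begin{document}
\begin{frontmatter}
\title{Learning the distance to criticality from a stationary record of a nearly unstable heavy-tailed Hawkes process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A stationary Hawkes process with Omori kernel of tail exponent $\gamma\in(0,1)$ is observed on $(0,T]$, in the nearly unstable regime, and its past is unobserved. For a process started empty, the relative distance to criticality $1-\rho$ is known not to be consistently estimable. We show that a stationary record behaves differently, with a transition at $\gamma=1/2$. For $\gamma\le1/2$, both $1-\rho$ and the exogenous rate $\mu$ are consistently estimable, and the minimax rates for their relative errors are exactly $(\log T)^{-1}$ and $(\log T)^{-1-2\gamma}$. For $\gamma>1/2$, no estimator of either parameter is consistent. The same rates are nevertheless attained, and are optimal, on the observable event that the record contains a lull. This event has limiting probability strictly between zero and one, and it becomes certain for long windows. During a lull the record measures the excitation left by the unobserved past, and analytic continuation recovers averages of that past over a time of order $T\log^2T$. The lower bound shows that no procedure sees further. It is a Lipschitz estimate in total variation, proved by a bootstrap in the convolution algebra of the cluster representation.
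\end{abstract}
\begin{keyword}
Hawkes processes \sep nearly unstable processes \sep heavy tails \sep minimax rates \sep edge effects \sep analytic continuation
\MSC[2020] 60G55 \sep 62M09 \sep 62C20
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The controversy over market reflexivity turns on how far a self-exciting system lies from its critical point \cite{HBB,FS}. For a linear Hawkes process with exogenous rate $\mu$ and branching ratio $\rho$, this is a question about the margin $1-\rho$. It has to be answered from one window of a process that was running long before the window opened. With a power-law kernel, the earlier events keep exciting the process throughout the window, and this edge effect is usually treated as a source of bias \cite{FS}. We show that it is also a source of information, and we determine how much.

We use the kernel and the scaling
\begin{equation}\label{eq:scaling}
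g(t)=\gamma(1+t)^{-1-\gamma},\qquad \mu_T=m\,T^{\gamma-1},\qquad 1-\rho_T=a\,T^{-\gamma},
\end{equation}
which lead to rough volatility for $\gamma>1/2$ \cite{JR,HXZ} and to its hyper-rough version for $\gamma\le1/2$ \cite{JuR}. Herrera-Mar\'in \cite{HM} proved that if the process starts empty at time $0$, or at $-cT$ for a fixed $c$, then the information about $a$ stays bounded and no estimator of $a$ is uniformly consistent. He also proved, for $\gamma>1/2$, that $m$ can be estimated consistently from an empty-start record. The stationary record without its history was left open in \cite{HM}. It is the subject of this paper.

Our first result is that the obstruction to learning the margin does not extend to stationary records. Say that the record has a lull when the excitation generated by its own events stays far below its mean for a positive fraction of the time. We construct estimators which, on this observable event, satisfy
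\begin{equation}\label{eq:rates}
\frac{1-\hat\rho_T}{1-\rho_T}-1=O_P\Big(\frac1{\log T}\Big),\qquad \frac{\hat\mu_T}{\mu_T}-1=O_P\Big(\frac1{(\log T)^{1+2\gamma}}\Big)
\end{equation}
(Theorem~\ref{thm:upper}). During a lull, the excitation due to the unobserved past can be measured with polynomial accuracy. It is an analytic function of time, and it determines about $\log T$ moments of the past. These resolve a stretch of length $T\log^2T$, which is long enough for a law of large numbers.

Our second result is that both rates are optimal, for every $\gamma\in(0,1)$. The laws $P^T_{m,a}$ of the record satisfy
\[
\TV\big(P^T_{m,a},P^T_{m',a'}\big)\le C\big\{|a-a'|\log T+|m-m'|(\log T)^{1+2\gamma}\big\}
\]
(Theorem~\ref{thm:lower}). Hence neither rate can be improved on any event of nonvanishing probability, even when the other parameter is known. This is the hardest part of the paper. The usual bound through the likelihood of the complete history is of no use, because an infinite history identifies both parameters. The past has to be integrated out.

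Our third result is a transition at $\gamma=1/2$. For $\gamma\le1/2$ a lull is asymptotically certain, so \eqref{eq:rates} holds unconditionally and gives the minimax rates (Corollaries~\ref{cor:upper} and~\ref{cor:lower}). This range contains the exponents $0.15$ and $0.45$ fitted to futures data in \cite{HBB}. For $\gamma>1/2$ a lull has positive probability, which tends to one for long windows (Theorem~\ref{thm:lull}). It also fails with positive probability, and no estimator of $a$ or of $m$ is consistent (Theorem~\ref{thm:none}).

\parhead{Related work.} The closest work is \cite{HM}, which identified the time spent near zero intensity as the source of information about $\mu$. Its companion \cite{HM2} treats stationary records at fixed $\rho<1$ with an unknown completely monotone kernel, where the rate is polynomial. Our last step in the lower bound, which combines a divergence bound for the recent past with a coupling of the remote past, follows the pattern used there. In \cite{HM2} the alternative forgets its past exponentially fast. Here both hypotheses have long memory, and the remote past does affect the record. The atom at zero of the rough square-root process was found by Friesen, Gerhold and Wiedermann \cite{FGW} and by Bourdon and Jeannin \cite{BJ}. Lemma~\ref{lem:layer} is a prelimit counterpart of their bound on the Riccati equation, proved by a different method.

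Logarithmic rates are familiar from noisy moment problems \cite{GS,PN}, and Chebyshev polynomials of logarithmic degree from the estimation of support sizes \cite{WY}. Propagation of smallness from sets of positive measure is classical; see \cite{Ves}. The use of convolution algebras for compound Poisson laws goes back to Le Cam \cite{LC}. Spending part of the noise to regularise a law is a standard way to obtain total variation bounds \cite{BCP}. In contrast to the usual moment problem, the unknown measure here is the random past of the process itself, so a lower bound is not free to choose it.

\section{The stationary record}\label{sec:setting}

Let $N$ be the stationary Hawkes process with baseline $\mu_T$ and kernel $\rho_Tg$ as in \eqref{eq:scaling}, where $\gamma\in(0,1)$ is known. The parameter $\vartheta=(m,a)$, written $(\mu^*,\lambda^*)$ in \cite{HM}, ranges over a compact rectangle $\Theta\subset(0,\infty)^2$ with nonempty interior. The record is the restriction of $N$ to $(0,T]$, and $P^T_\vartheta$ is its law. Throughout, $T$ is large. Constants $c,C$ depend only on $\gamma$ and $\Theta$, constants $C_\gamma$ only on $\gamma$, and both may change from line to line.

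From now on we measure time in units of $T$, so that the window is $(0,1]$. Put
\[
n=T^\gamma,\quad D=\log T,\quad \rho=1-a/n\ge1/2,\quad \bar x=m/a,\quad X=N/n^2,
\]
and $k(u)=\gamma(u+1/T)^{-1-\gamma}$. Then $N$ has intensity $nW$ in its natural filtration $(\mathcal F_u)$, where
\[
W(u)=m+\rho\int_{(-\infty,u)}k(u-v)\,X(\dd v).
\]
The function $k/n$ is a decreasing probability density on $(0,\infty)$, and $k(u)\le u^{-1-\gamma}$ and $\int_u^\infty k\le u^{-\gamma}$. We have $\E X(\dd v)=\bar x\,\dd v$ and $\E W=n\bar x$. The spectral density of a Hawkes process with nonnegative kernel is at most its mean intensity divided by $(1-\rho)^2$ \cite{Hawkes}. Therefore
\begin{equation}\label{eq:var}
\Var\int f\,\dd X\le\bar x\,a^{-2}\int f^2,\qquad f\in L^1\cap L^2.
\end{equation}
If two point processes have intensities $\lambda,\lambda'$, given as functionals of the path, the likelihood formula \cite{Jacod} and Pinsker's inequality bound the distance between their laws up to a bounded stopping time $\tau$ by
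\begin{equation}\label{eq:kl}
\TV^2\le\frac12\,\E\int^\tau\frac{(\lambda-\lambda')^2}{\lambda'}\,\dd u .
\end{equation}
The expectation is taken under the first law.

\parhead{Clusters.} A cluster consists of a founder and its descendants. Each point has a Poisson$(\rho)$ number of children, at independent delays with density $k/n$. We say that a process has \emph{immigration} $f$ if it is a superposition of independent clusters whose founders form a Poisson process of rate $nf$. By \cite{HO}, $N$ has immigration $m$. Given $\mathcal F_t$, its points after $t$ have immigration
\begin{equation}\label{eq:h}
h_t(u)=m+\rho\int_{(-\infty,t]}k(u-v)\,X(\dd v),\qquad \E h_t(u)\le m+\bar x(u-t)^{-\gamma}.
\end{equation}

We shall often \emph{cut} a cluster. Let it be founded at $t$, let $L>0$, and let $\sigma$ be independent and uniform on $[t+L,t+2L]$. Let $Z$ be the number of its points in $[t,\sigma]$, and let $X_\sigma$ give mass $n^{-2}$ to each of them. Given $(\sigma,X_\sigma)$, the remaining points have immigration
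\[
f(u)=\rho\,\one\{u>\sigma\}\int k(u-v)\,X_\sigma(\dd v).
\]
With $M=Zn^{-2}+L^\gamma\int f$ we have
\begin{equation}\label{eq:f}
\int f\le L^{-\gamma}M,\qquad f(u)\le M(u-\sigma)^{-1-\gamma}\quad(u>\sigma).
\end{equation}

\begin{lemma}[Cut clusters]\label{lem:cut}
(i) We have $n\E M\le C$, and $n\E\min\{1,xM\}\le C_\gamma\sqrt x$ for all $x>0$.

(ii) There is $c_0>0$ such that, if $2\le r\le c_0n\min\{1,L^\gamma\}$, the event $\mathcal E=\{r^2/4\le Z\le r^2\}$ satisfies $\PP(\mathcal E)\ge c/r$ and $\E[M\mid\mathcal E]\le Cr^2/n^2$.
\end{lemma}

\begin{proof}
The total size $\Sigma$ of the cluster has mean $n/a$ and the Borel law $\PP(\Sigma=i)=e^{-\rho i}(\rho i)^{i-1}/i!$. By Stirling's formula this is comparable to $i^{-3/2}(\rho e^{1-\rho})^i$, and $e^{-(1-\rho)^2}\le\rho e^{1-\rho}\le1$. Hence, for $r\ge1$,
\[
\PP(\Sigma>r^2)\le C_\gamma/r,\qquad \E\min\{\Sigma,r^2\}\le C_\gamma r,
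\]
and $\PP(r^2/2\le\Sigma\le r^2)\ge c_1/r$ for $2\le r\le n$.

On $\{Z\le r^2\}$ we have $\int f\le n^{-2}\sum_v(\sigma-v)^{-\gamma}\one\{\sigma>v\}$, where $v$ runs over the $\min\{\Sigma,\lfloor r^2\rfloor\}$ earliest points of the cluster. Averaging a term over $\sigma$ gives at most $L^{-\gamma}/(1-\gamma)$. Thus
\begin{equation}\label{eq:trunc}
\E[M;\,Z\le r^2]\le C_\gamma n^{-2}\,\E\min\{\Sigma,r^2\}.
\end{equation}
Letting $r\to\infty$ gives the first claim of (i). The second is trivial if $x>n^2$. Otherwise, split according to whether $Z\le r^2$, with $r=n/\sqrt x$.

For (ii), a delay $\zeta$ satisfies $\PP(\zeta>v)\le v^{-\gamma}/n$, so $\E\min\{1,\zeta/L\}\le C/(nL^\gamma)$. Given the family tree, a point of generation $i$ therefore lies after $t+L$ with probability at most $Ci/(nL^\gamma)$. The sum of the generations of all points is at most the sum of the sizes of all subtrees. In breadth-first order, the subtree of the $i$th point is a fresh copy of the tree, given that this point exists. So this sum, restricted to $\{\Sigma\le r^2\}$, has expectation at most
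\[
\sum_{i\le r^2}\PP(\Sigma\ge i)\,\E\min\{\Sigma,r^2\}\le Cr^2 .
\]
By Markov's inequality, the event that $\Sigma\le r^2$ and at least $r^2/4$ points lie after $t+L$ has probability at most $C/(nL^\gamma)$. This is at most $c_1/(2r)$ if $c_0$ is small. Outside this event, $r^2/2\le\Sigma\le r^2$ implies $\mathcal E$. So $\PP(\mathcal E)\ge c_1/(2r)$, and \eqref{eq:trunc} gives the bound on $\E[M\mid\mathcal E]$.
\end{proof}

\section{Estimation from a lull}\label{sec:upper}

On the window, $W=h_0+\rho Y$, where
\[
Y(u)=\int_{(0,u)}k(u-v)\,X(\dd v)
\]
is observed and $h_0$ is not. The \emph{lull set} is the predictable set
\[
\cL=\{u\in[1/D,1]:Y(u)\le\sqrt n\},
\]
and $|\cL|$ is its Lebesgue measure. In the original units, the threshold is $T^{3\gamma/2-1}$, the geometric mean of the orders of the baseline and of the mean intensity.

\parhead{The past as a measure on $[0,1]$.} Map a time $v\le0$ to $z=1/(1+1/T-v)$. Let $\xi$ be the image of $\rho\gamma z^{1+\gamma}X(\dd v)$ under this map, plus the atom $m\delta_0$. Then
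\[
h_0=\mathsf K\xi,\qquad \mathsf K\xi(u):=\int(1-z+uz)^{-1-\gamma}\,\xi(\dd z).
\]
Thus the exogenous rate appears as a mass placed infinitely far in the past. For a polynomial $p$, write $\xi(p)=\int p\,\dd\xi$ and $\langle p\rangle=\gamma\int_0^{T/(T+1)}z^{\gamma-1}p(z)\,\dd z$. Since $\dd v=z^{-2}\dd z$, \eqref{eq:var} gives
\begin{equation}\label{eq:mom}
\E\xi(p)=m\,p(0)+\rho\bar x\langle p\rangle,\qquad \Var\,\xi(p)\le C\int_0^1z^{2\gamma}p(z)^2\,\dd z .
\end{equation}

For an integer $d\ge1$, the formula $\phi_d(\sin^2y)=\{\sin(dy)/(d\sin y)\}^6$ defines a polynomial $\phi_d$ of degree $3d-3$. It satisfies $\phi_d(0)=1$, $0\le\phi_d(z)\le\min\{1,(d^2z)^{-3}\}$ on $[0,1]$, and $\phi_d\ge(2/\pi)^6$ on $[0,d^{-2}]$. Hence $\langle z\phi_d\rangle\ge cd^{-2-2\gamma}$ and $\langle\phi_d\rangle\le Cd^{-2\gamma}$. Put
\[
p_d=z\phi_d/\langle z\phi_d\rangle,\qquad \tilde p_d=\phi_d-\langle\phi_d\rangle\,p_d .
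\]
These bounds and \eqref{eq:mom} give
\begin{equation}\label{eq:poly}
\begin{aligned}
\E\xi(p_d)&=\rho\bar x,&\qquad \Var\,\xi(p_d)&\le Cd^{-2},\\
\E\xi(\tilde p_d)&=m,&\qquad \Var\,\xi(\tilde p_d)&\le Cd^{-2-4\gamma}.
\end{aligned}
\end{equation}

\parhead{The estimators.} Let $\mathcal C$ be the set of nonnegative measures $\xi'$ on $[0,1]$ of mass at most $D$ such that
\[
\sup_{t\le1}\Big|\frac1nN(\cL\cap[0,t])-\int_{\cL\cap[0,t]}(Y+\mathsf K\xi')\,\dd u\Big|\le n^{-1/5}.
\]
This is a weakly compact convex set computed from the record. Let $\hat d$ be the largest power of two $d\le D$ for which both $\xi'(p_d)$ and $\xi'(\tilde p_d)$ vary by at most $D^{-3}$ as $\xi'$ ranges over $\mathcal C$. Define
\[
\hat m=\min_{\xi'\in\mathcal C}\xi'(\tilde p_{\hat d}),\qquad \hat x=\min_{\xi'\in\mathcal C}\xi'(p_{\hat d}),\qquad \hat a=\hat m/\hat x .
\]
When these are undefined, let $(\hat m,\hat a)$ be a fixed point of $\Theta$. The estimators in \eqref{eq:rates} are $\hat\mu_T=\hat mT^{\gamma-1}$ and $1-\hat\rho_T=\hat aT^{-\gamma}$.

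\begin{theorem}[Estimation]\label{thm:upper}
Let $\gamma\in(0,1)$. For every $\delta\in(0,1]$ there is $C_\delta<\infty$ such that, for all $K>0$,
\[
\limsup_{T\to\infty}\ \sup_{\vartheta\in\Theta}\ \PP_\vartheta\Big(|\cL|\ge\delta,\ \ D|\hat a-a|+D^{1+2\gamma}|\hat m-m|>K\Big)\le\frac{C_\delta}{K^2}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1 (the true measure lies in $\mathcal C$).} The mass of $\xi$ is $h_0(1)$. By \eqref{eq:h}, it is at most $D$ outside an $\mathcal F_0$-measurable event of probability $C/D$. Every measure $\xi'\ge0$ of mass at most $D$ satisfies $\mathsf K\xi'\le D^3$ on $[1/D,1]$. Off the exceptional event, the martingale $n^{-1}\int_0^t\one_\cL(\dd N-nW\dd u)$ therefore has bracket at most $(D^3+\sqrt n)/n$. By Doob's inequality, its supremum exceeds $n^{-1/5}/2$ in absolute value with probability at most $Cn^{-1/10}$. Replacing $\rho Y$ by $Y$ on $\cL$ costs at most $a/\sqrt n$. So $\PP(\xi\in\mathcal C)\to1$, uniformly in $\vartheta$.

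\emph{Step 2 (propagation of smallness).} Assume $|\cL|\ge\delta$. Let $\xi',\xi''\in\mathcal C$ and $F=\mathsf K\xi'-\mathsf K\xi''$. The primitive of $F\one_\cL$ is bounded by $2n^{-1/5}$. Both transforms are monotone, so $F$ has total variation at most $2D^3$ on $[1/D,1]$. Integration by parts gives
\[
\int_\cL F^2\le6D^3n^{-1/5}\le n^{-1/6}.
\]
Hence $|F|\le n^{-1/13}$ on a subset of $[\delta/4,1]$ of measure at least $\delta/2$.

On the half-plane $\{\operatorname{Re}u>\delta/8\}$, $F$ is holomorphic and bounded by $B=2D(8/\delta)^2$. Every nonnegative superharmonic function $v$ on this half-plane satisfies
\[
\int_{\delta/4}^1v(u)\,\dd u\le C_\delta\inf_{|u-1|\le1/2}v(u).
\]
Indeed, by the Riesz decomposition \cite{Ran} it suffices to check this for positive harmonic functions and for Green functions. For these it follows from Harnack's inequality and the integrability of the logarithmic pole. If $F\not\equiv0$, take $v=\log(B/|F|)$. The left-hand side is at least $(\delta/26)\log n$, so $|F|\le Bn^{-c_\delta}$ on $\{|u-1|\le1/2\}$ for some $c_\delta>0$.

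The coefficient of $(1-u)^j$ in $F$ is $\binom{j+\gamma}{j}\int z^j\,\dd(\xi'-\xi'')$, and the binomial coefficient is at least one. By Cauchy's estimate,
\[
\Big|\int z^j\,\dd(\xi'-\xi'')\Big|\le2^jBn^{-c_\delta},\qquad j\ge0.
\]
The polynomials $p_d,\tilde p_d$ have degree at most $3d$ and are bounded by $Cd^4$ on $[0,1]$, so their coefficients are bounded by $C^d$. Their integrals thus vary over $\mathcal C$ by at most $C^dBn^{-c_\delta}$. This is less than $D^{-3}$ when $d/D$ is smaller than a constant depending on $\delta$. Consequently, $\hat d\ge c'_\delta D$ on $\{|\cL|\ge\delta,\ \xi\in\mathcal C\}$.

\emph{Step 3 (fluctuations of the past).} Apply \eqref{eq:poly} and Chebyshev's inequality to each power of two in $[c_\delta'D,D]$. Outside an event of probability $C_\delta/K^2$, all of them satisfy
\[
|\xi(p_d)-\rho\bar x|\le K/D,\qquad |\xi(\tilde p_d)-m|\le K/D^{1+2\gamma}.
\]
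When $\xi\in\mathcal C$, the estimators $\hat x$ and $\hat m$ are within $D^{-3}$ of $\xi(p_{\hat d})$ and $\xi(\tilde p_{\hat d})$. Since $1+2\gamma<3$ and $a=m/\bar x$, the claim follows after multiplying $K$ by a constant.
\end{proof}

\section{The frequency of lulls}\label{sec:lull}

Let $w(s)$ be the contribution to $W(s)$ of a cluster founded at time $0$, and set $R_q(s)=n\,\E\min\{1,qw(s)\}$.

\begin{lemma}\label{lem:layer}
For $q,s\in(0,1]$ we have $R_q(s)\le C_\gamma\psi(s)$, where $\psi(s)=s^{-\gamma}+\sqrt q\,s^{-(1+\gamma)/2}$.
\end{lemma}

\begin{proof}
Cut the cluster with $L=s/4$. The points before the cut contribute at most $M(s/2)^{-1-\gamma}$ to $w(s)$. Since $\min\{1,\cdot\}$ is subadditive, the conditional mean of $\min\{1,qw(s)\}$ is at most
\[
\min\Big\{1,\ qM(s/2)^{-1-\gamma}+\int_0^sf(u)R_q(s-u)\,\dd u\Big\}.
\]
Split the integral at $3s/4$ and use \eqref{eq:f}. The display is then at most $\min\{1,C_\gamma xM\}$, with
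\[
x=qs^{-1-\gamma}+s^{-\gamma}\sup_{[s/4,s]}R_q+s^{-1-\gamma}\int_0^sR_q .
\]
Let $\Gamma=\sup_{(0,1]}R_q/\psi$, which is at most $n$. Then $x\le C_\gamma(1+\Gamma)\psi(s)^2$. Lemma~\ref{lem:cut}(i) gives $\Gamma\le C_\gamma\sqrt{1+\Gamma}$, and so $\Gamma\le C_\gamma$.
\end{proof}

Observing the same process for a time $HT$ instead of $T$ amounts to replacing $(T,\vartheta)$ by $(HT,\vartheta_H)$, where $\vartheta_H=(mH^{1-\gamma},aH^\gamma)$.

\begin{theorem}[Lulls]\label{thm:lull}
(i) If $\gamma\le1/2$, then $\lim_{\delta\downarrow0}\liminf_T\inf_\Theta\PP_\vartheta(|\cL|\ge\delta)=1$.

(ii) For every $\gamma$ there is $\delta>0$ with $\liminf_T\inf_\Theta\PP_\vartheta(|\cL|\ge\delta)\ge\delta$.

(iii) For every $\gamma$ and $\vartheta$, $\lim_{H\to\infty}\lim_{\delta\downarrow0}\liminf_T\PP_{\vartheta_H}(|\cL|\ge\delta)=1$.
\end{theorem}

\begin{proof}
Fix an integer $J$ and divide the window into blocks $(t_j,t_{j+1}]$, with $t_j=j/J$. Let $q=n^{-1/4}$. For $u$ in block $j$, the Laplace functional of the Poisson process of clusters gives
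\[
\E\big[e^{-qW(u)}\mid\mathcal F_{t_j}\big]\ge\exp\Big\{-qh_{t_j}(u)-\int_{t_j}^uh_{t_j}(v)R_q(u-v)\,\dd v\Big\}.
\]
Let $-U_j$ be the average of the exponent over $u$ in the second half of the block. By \eqref{eq:h} and Lemma~\ref{lem:layer}, as $T\to\infty$,
\[
\E U_j\le C_\gamma\kappa_J+o(1),\qquad \kappa_J=mJ^{\gamma-1}+\bar xJ^{2\gamma-1}.
\]
Let $F_j$ be the fraction of this half-block that belongs to $\cL$. For large $T$ the half-block lies in $[1/D,1]$, and $qW\ge n^{1/4}/2$ on its part outside $\cL$. By Jensen's inequality,
\[
\E[F_j\mid\mathcal F_{t_j}]\ge e^{-U_j}-e^{-n^{1/4}/2}.
\]
Fix $K>0$ and put $p=e^{-K}/3$. For large $T$ it follows that $\PP(F_j\ge p\mid\mathcal F_{t_j})\ge p$ on $\{U_j\le K\}$. Taking $J=1$ and $K$ large proves (ii).

For general $J$, the product $\prod_j\one\{F_j<p\}(1-p)^{-\one\{U_j\le K\}}$ has mean at most one. By Markov's inequality, $U_j\le K$ for at least half of the blocks, outside an event of probability $2C_\gamma\kappa_J/K+o(1)$. Hence
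\[
\PP\big(|\cL|<p/(2J)\big)\le2C_\gamma\kappa_J/K+(1-p)^{J/2}+o(1).
\]
If $\gamma\le1/2$, then $\kappa_J$ is bounded in $J$. Choosing first $K$ and then $J$ large proves (i). For $\vartheta_H$ and $J=\lceil H\rceil$, $\kappa_J$ is bounded in $H\ge1$, and the same choice proves (iii).
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lull}(i) combine as follows.

\begin{corollary}\label{cor:upper}
If $\gamma\le1/2$, then
\[
\lim_{K\to\infty}\limsup_{T\to\infty}\ \sup_{\vartheta\in\Theta}\PP_\vartheta\big(|\hat a-a|\log T+|\hat m-m|(\log T)^{1+2\gamma}>K\big)=0 .
\]
\end{corollary}

\begin{remark}[The unobserved past carries information]
For every $\gamma$, Theorems~\ref{thm:upper} and~\ref{thm:lull}(ii) give $\liminf_T\TV(P^T_{m,a},P^T_{m,a'})\ge\delta$ for all $a'\ne a$, with $\delta$ independent of $a'$. So the Fisher information of the record about $a$ cannot be bounded uniformly in $T$ on any interval. This corrects \cite[Remark~4.6(i)]{HM}, where the bound for the likelihood conditional on the history is transferred to the record alone. The conditional likelihood omits the information in the history itself, and the record retains part of it. The empty-start theorems of \cite{HM} are not affected.
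\end{remark}

\section{The horizon of a stationary record}\label{sec:lower}

\begin{theorem}[Total variation bound]\label{thm:lower}
Let $\gamma\in(0,1)$. For all large $T$ and all $\vartheta,\vartheta'\in\Theta$,
\[
\TV\big(P^T_\vartheta,P^T_{\vartheta'}\big)\le C\big\{|a-a'|\log T+|m-m'|(\log T)^{1+2\gamma}\big\}.
\]
\end{theorem}

\begin{corollary}[Optimality of both rates]\label{cor:lower}
Let $\vartheta,\vartheta'\in\Theta$ with $m'=m$ and $|a'-a|=\varepsilon/\log T$. For every estimator $\tilde a$ and every event $\mathcal B$ determined by the record,
\[
\PP_\vartheta\Big(\mathcal B,\ |\tilde a-a|\ge\frac{\varepsilon}{2\log T}\Big)+\PP_{\vartheta'}\Big(\mathcal B,\ |\tilde a-a'|\ge\frac{\varepsilon}{2\log T}\Big)\ge\PP_\vartheta(\mathcal B)-C\varepsilon .
\]
The same holds with the roles of $a$ and $m$ exchanged and $\log T$ replaced by $(\log T)^{1+2\gamma}$.
\end{corollary}

\begin{proof}
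The two events cover $\mathcal B$, and replacing $\PP_{\vartheta'}$ by $\PP_\vartheta$ costs at most $C\varepsilon$.
\end{proof}

Taking $\mathcal B$ to be the whole space shows that Corollary~\ref{cor:upper} gives the minimax rates. Taking $\mathcal B=\{|\cL|\ge\delta\}$ shows that Theorem~\ref{thm:upper} is optimal on lulls.

To prove Theorem~\ref{thm:lower}, we bound the response of the law of the record to a small amount of mass added at a past time $-s$. The response is analytic in $s$, so it varies little over a certain cell around $-s$. It cannot be large, since the record would then detect one extra cluster in a cell that already holds a Poisson number of them. The error in this comparison is quadratic in the response. Any bound therefore improves itself, and we iterate.

\parhead{Response norms.} Fix $a$, and put $S=D^2$. Finite signed measures on the space of finite configurations of $(0,1]$ form a commutative Banach algebra. The product is superposition, the unit $1$ is the law of the empty configuration, and $\|\cdot\|$ is the total variation norm. Let $Q_t$ be the law of the part in $(0,1]$ of a cluster founded at $t$. For $f\in L^1([-S,1])$ define
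\[
\G f=n\int_{-S}^1f(t)(Q_t-1)\,\dd t .
\]
If $f\ge0$, then $e^{\G f}$ is the law of the record produced by the immigration $f$. Let $m_-$ be the smallest value of $m$ on $\Theta$. For $j\ge0$ set
\[
\Pi_j=\exp\{2^{-j}m_-\G\one_{[-S,1]}\},\qquad \|f\|_j=\|\Pi_j\G f\|,\qquad A_j(s)=n\|\Pi_j(Q_{-s}-1)\| .
\]
Then $\Pi_j=\Pi_{j+1}^2$, so the seminorms satisfy $\|f\|_j\le\|f\|_{j+1}$. Also $A_j\le2n$ and $\|f\|_j\le\int|f(-s)|A_j(s)\,\dd s$. For $f\ge0$, every $e^{t\G f}$ with $t\ge0$ has norm one, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|\Pi_j(e^{\G f}-1)\|\le\|f\|_j,\qquad \|\Pi_j(e^{\G f}-1-\G f)\|\le\|f\|_{j+1}^2 .
\end{equation}

Let $b_j=16^{-j}$. For $s>b_j$, let $k_{j,s}(u)=k(u+s)\one_{[-b_j,1]}(u)$. Given $\Lambda\ge1$, write
\[
\alpha(s)=\Lambda D/s,\qquad \beta(s)=\alpha(s)+\alpha(s)^2,\qquad \ell(s)=\max\{s,s^{3/2}\}/D .
\]
Here $\ell(s)$ is the width of the cell at $-s$, and $\ell(s)\le s$ for $s\le S$. We say that $\mathsf H_j(\Lambda)$ holds if
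\[
A_j(s)\le\alpha(s)\ \text{ on }[b_j,S]\qquad\text{and}\qquad \|k_{j,s}\|_j\le\beta(s)\ \text{ on }[2b_j,S].
\]

\begin{lemma}[Analyticity of the response]\label{lem:analytic}
Assume $\mathsf H_j(\Lambda)$.

(i) If $8b_j\le s\le S$ and $0\le s-s'\le\ell(s)/4$, then $\|k_{j,s}-k_{j,s'}\|_j\le C\beta(s)(s-s')/\ell(s)$.

(ii) For $s\ge S$, both $s^{1+\gamma}\|k_{j,s}\|_j$ and $\|\one_{[-b_j,1]}\|_j$ are at most $CS^{1+\gamma}\beta(S)$.
\end{lemma}

\begin{proof}
We use the following fact. \emph{If $F$ is holomorphic in the unit disc, $|F|\le Be^D$ there, and $|F(x)|\le B(1+D|x|)^2$ for real $x$, then $|F(\zeta)|\le CB$ for $|\zeta|\le16/D$.} On the upper half-disc, $F(\zeta)/(1-iD\zeta)^2$ is bounded by $Be^D$, and by $2B$ on the diameter. The arc has harmonic measure $O(|\zeta|)$ at $\zeta$, so the two-constant theorem \cite{Ran} gives the fact there. The lower half-disc is symmetric.

Write $b=b_j$. For a real measurable function $\chi$ of the record with $|\chi|\le1$, let $\Psi(u)=n\int\chi\,\dd[\Pi_j(Q_u-1)]$. Then $|\Psi|\le2n$ and $\|f\|_j=\sup_\chi|\int f\Psi|$. Define
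\[
\varphi(z)=\int_{-b}^1\{1+z(u+1/T)\}^{-1-\gamma}\Psi(u)\,\dd u .
\]
Thus $\int k_{j,1/z}\Psi=\gamma z^{1+\gamma}\varphi(z)$ and $\int_{-b}^1\Psi=\varphi(0)$. The function $\varphi$ is holomorphic and bounded by $Cn\le Ce^D$ on the union of $\{|z|\le1/4\}$ and $\{\operatorname{Re}z\ge0,\ |z|\le1/(2b)\}$. On the real interval $[1/S,1/(2b)]$, the hypothesis gives $|\varphi|\le\omega/\gamma$, where
\[
\omega(z)=z^{-1-\gamma}\beta(1/z)=\Lambda Dz^{-\gamma}+\Lambda^2D^2z^{1-\gamma}.
\]
Note that $\omega\ge1$ and $\omega(z)\le\omega(z_0)\max\{z/z_0,z_0/z\}$. We claim that, for $z_0\in[1/S,1/(8b)]$,
\begin{equation}\label{eq:disc}
|\varphi(z)|\le C\omega(z_0)\quad\text{if}\quad|z-z_0|\le\max\{z_0,\sqrt{z_0}\}/D=z_0^2\,\ell(1/z_0).
\end{equation}

If $z_0\ge1/64$, apply the fact to $F(\zeta)=\varphi(z_0(1+\zeta/2))$.

If $z_0<1/64$, write $z=D^{-2}+y^2$ and $y_0=(z_0-D^{-2})^{1/2}$, and apply the fact to $F(\zeta)=\varphi(D^{-2}+(y_0+\zeta/4)^2)$. Here $|z|\le1/4$. For real $y$, the function $\sqrt z$ is $1$-Lipschitz in $y$ and at least $1/D$. Hence $\omega(z)\le\omega(z_0)(1+D|y-y_0|)^2$, as required. We obtain $|\varphi|\le C\omega(z_0)$ for $|y-y_0|\le4/D$. This region covers the disc in \eqref{eq:disc}. Indeed, choose the sign of $y$ so that $|y-y_0|\le|y+y_0|$. Then $|y+y_0|\ge y_0$, and $|y-y_0|>2/D$ would give $|z-z_0|>(2/D)\max\{y_0,1/D\}\ge\sqrt{z_0}/D$.

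For $z_0=1/S$ the disc contains $[0,1/S]$, which gives (ii). For (i), take $z_0=1/s$ and $z'=1/s'$. Then $0\le z'-z_0\le\frac43z_0^2(s-s')$, which is at most a third of the radius. Cauchy's estimate gives $|\varphi(z')-\varphi(z_0)|\le C\omega(z_0)(s-s')/\ell(s)$. The factor $z^{1+\gamma}$ changes by a relative amount at most $C(s-s')/s\le C(s-s')/\ell(s)$. Taking the supremum over $\chi$ proves (i).
\end{proof}

\begin{lemma}[Self-improvement]\label{lem:boot}
There are constants $\Lambda_*$ and $C_*$ such that, if $\Lambda_*\le\Lambda\le n^{3/4}$ and $16^j\le n^{1/10}$, then $\mathsf H_{j+1}(\Lambda)$ implies $\mathsf H_j(C_*2^j\Lambda^{1-\gamma/16})$.
\end{lemma}

\begin{proof}
Write $b=b_{j+1}$, $k_s=k_{j+1,s}$, $\eta=\Lambda^{-1/8}$ and $\theta=2^j\Lambda^{-\gamma/8}$. Take $\Lambda_*$ so large that $\eta\le\min\{c_0,1/12\}$. For a fixed $s\in[8b,S]$, abbreviate $\alpha=\alpha(s)$, $\beta=\beta(s)$ and $\ell=\ell(s)$. Since $\ell\ge s/D$ and $\alpha^\gamma\le1+\alpha$,
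\begin{equation}\label{eq:small}
\begin{aligned}
(\eta\ell)^{-\gamma}&\le\Lambda^{-7\gamma/8}(1+\alpha),\\
s^{-\gamma}\log(s/b)&=(\Lambda D)^{-\gamma}\alpha^\gamma\log(s/b)\le C\theta(1+\alpha).
\end{aligned}
\end{equation}

\emph{Step 1 (immigration before $-b$).} Consider a cluster cut with $L\ge\eta\ell$, whose founder and cut both lie in $[-s,-3s/4]$. Its part of the record has conditional law $e^{\G f}$. Write $f=f'+f''$, where $f'=\rho\int k_{-v}\,X_\sigma(\dd v)$ is the part on $[-b,1]$ and $f''$ is the part before $-b$. Use the first bound of \eqref{eq:f} before time $-s/2$ and the second bound after it. With $A_{j+1}(\cdot)\le\alpha(\cdot)$ and \eqref{eq:small}, this gives
\begin{equation}\label{eq:fpp}
\|f''\|_{j+1}\le CM\alpha\{L^{-\gamma}+s^{-\gamma}\log(s/b)\}\le C\theta\beta M .
\end{equation}

\emph{Step 2 (one extra cluster is hard to detect).} Take
\[
L=\eta\ell,\qquad r=\frac{n\eta}{1+\alpha},\qquad \varepsilon=\frac{r^2}{n^2}.
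\]
By \eqref{eq:small}, $r\le\eta n\min\{1,L^\gamma\}$. The assumptions on $\Lambda$ and $j$ give $r\ge cn^{1/20}/D\ge2$. So Lemma~\ref{lem:cut}(ii) applies.

Among the clusters that make up $\Pi_j$, cut independently those founded in $[-s,-s+L]$, and select those for which $\mathcal E$ occurs. The number selected is Poisson with mean
\[
\kappa=n2^{-j}m_-L\,\PP(\mathcal E)\ge c\,2^{-j}\ell(1+\alpha).
\]
Each selected cluster contributes to the record with law $\bar Q=\E[e^{\G f}\mid\mathcal E]$, where the founder is uniform on the interval. Hence $\Pi_j$ is the product of $e^{\kappa(\bar Q-1)}$ and a probability law. If $\pi_i$ are the Poisson$(\kappa)$ weights, with $\pi_{-1}=0$, then
\[
\|\Pi_j(\bar Q-1)\|\le\sum_{i\ge0}|\pi_{i-1}-\pi_i|=\sum_{i\ge0}\pi_i\,|i/\kappa-1|\le\kappa^{-1/2}.
\]
For $s\le S$ we have $1/\ell\le\min\{D/s,(D/s)^2\}\le2\Lambda^{-1}\alpha^2/(1+\alpha)$. Therefore
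\begin{equation}\label{eq:poisson}
\|\Pi_j(\bar Q-1)\|\le C2^{j/2}\Lambda^{-1/2}\frac{\alpha}{1+\alpha}=C2^{j/2}\Lambda^{-1/4}\varepsilon\beta\le C\theta\varepsilon\beta .
\end{equation}

\emph{Step 3 (linearisation).} For a selected cluster, $X_\sigma$ has mass $Zn^{-2}\in[\varepsilon/4,\varepsilon]$ and is supported in $[-s,-s+3L]$, with $3L\le\ell/4$. Lemma~\ref{lem:analytic}(i), applied at level $j+1$, gives
\[
\|f'-\rho Zn^{-2}k_s\|_{j+1}\le C\eta\varepsilon\beta,\qquad \|f'\|_{j+1}\le C\varepsilon\beta .
\]
Moreover, $\varepsilon\beta\le\eta^2$. Since $e^{\G f}-e^{\G f'}=e^{\G f'}(e^{\G f''}-1)$, \eqref{eq:taylor} and \eqref{eq:fpp} yield
\[
\big\|\Pi_j(e^{\G f}-1)-\rho Zn^{-2}\,\Pi_j\G k_s\big\|\le C\theta\beta M+C\eta\varepsilon\beta .
\]
Average this given $\mathcal E$. We have $\E[M\mid\mathcal E]\le C\varepsilon$, $\rho Zn^{-2}\ge\varepsilon/8$ and $\eta\le\theta$. Comparing with \eqref{eq:poisson} and dividing by $\varepsilon$, we obtain
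\begin{equation}\label{eq:gain}
\|k_s\|_j\le C\theta\beta(s),\qquad 8b\le s\le S .
\end{equation}

\emph{Step 4 (passing to level $j$).} Let $s\in[2b_j,S]$, and recall that $b_j=16b$. The difference $k_{j,s}-k_s$ is supported in $[-16b,-b]$ and bounded by $(s/2)^{-1-\gamma}$. Its seminorm $\|\cdot\|_{j+1}$ is thus at most $Cs^{-\gamma}\alpha\le C\theta\beta$. Together with \eqref{eq:gain}, this gives $\|k_{j,s}\|_j\le C\theta\beta$.

Next let $s\in[b_j,S]$, and cut a cluster founded at $-s$ with $L=s/8$. Since $3s/4\ge8b$, \eqref{eq:gain} and \eqref{eq:fpp} give $\|f\|_j\le C\theta\beta M$. By \eqref{eq:taylor} and Lemma~\ref{lem:cut}(i),
\[
A_j(s)\le n\,\E\min\{2,\|f\|_j\}\le C\min\{\theta\beta,(\theta\beta)^{1/2}\}.
\]
Finally, $\alpha'=2^j\Lambda^{-\gamma/16}\alpha$ satisfies $\theta\beta\le\alpha'+\alpha'^2$. Hence $\|k_{j,s}\|_j\le C(\alpha'+\alpha'^2)$ and $A_j(s)\le C\alpha'$, which is the claim.
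\end{proof}

\begin{proposition}\label{prop:H}
For all large $T$, $\mathsf H_0(C)$ holds uniformly in $a$. Consequently,
\[
A_0(s)\le CD/s\quad(1\le s\le S),\qquad \|k_{0,s}\|_0\le CD^{1+2\gamma}s^{-1-\gamma}\quad(s\ge S),
\]
and $\|\one_{[-1,1]}\|_0\le CD^{1+2\gamma}$.
\end{proposition}

\begin{proof}
Let $\Lambda_j=\exp\{K(1-\gamma/32)^{-j}\}$. Choose the constant $K$ so large that $\Lambda_0\ge\Lambda_*$ and $C_*2^j\le\Lambda_{j+1}^{\gamma/32}$ for all $j$. Then $C_*2^j\Lambda_{j+1}^{1-\gamma/16}\le\Lambda_j$. Let $J$ be the first index with $\Lambda_J\ge n^{3/5}$. Then $\Lambda_J\le n^{3/4}$ and $16^J\le D^C$. By Lemma~\ref{lem:boot}, it suffices to check $\mathsf H_J(\Lambda_J)$.

For $\Lambda=\Lambda_J$ we have $\alpha(s)\ge n^{3/5}/D$ for all $s\le S$. The trivial bound $\|f\|_J\le2n\int|f|$ gives, for $s\ge2b_J$,
\[
\|k_{J,s}\|_J\le2n(s/2)^{-\gamma}\le nD^C\le\alpha(s)^2 .
\]
For $s\ge b_J$, cut a cluster founded at $-s$ with $L=s/8$. The same trivial bound, \eqref{eq:f} and Lemma~\ref{lem:cut}(i) give
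\[
A_J(s)\le n\,\E\min\{2,Cns^{-\gamma}M\}\le\sqrt n\,D^C\le\alpha(s).
\]
This proves $\mathsf H_0(\Lambda_0)$. The remaining bounds follow from Lemma~\ref{lem:analytic}(ii), since now $\beta(S)\le C/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\Theta$ is a rectangle, the triangle inequality reduces the claim to the case $m'\ge m$, $a'\le a$. Put $\Delta=(m'-m)+(a-a')$, and mark the objects attached to $\vartheta'$ by a prime. Couple the two stationary processes as follows. Add founders at rate $n(m'-m)$, give each point of $N$ a further Poisson$(\rho'-\rho)$ number of children, and let all these new points found clusters with branching ratio $\rho'$. The result $N'$ has parameter $\vartheta'$ and contains $N$. Both $X'-X$ and $\rho'X'-\rho X$ are nonnegative and have mean density at most $C\Delta$.

Let $h=h_{-S}$ and $h'=h'_{-S}\ge h$ be the immigrations \eqref{eq:h} on $(-S,1]$. Then $P^T_\vartheta=\E e^{\G h}$ and $P^T_{\vartheta'}=\E e^{\G'h'}$. We pass through the intermediate law $\E e^{\G h'}$.

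\emph{Changing the immigration.} Since $h\ge m_-$, the law $e^{\G h}$ contains the factor $\Pi_0$. So \eqref{eq:taylor} gives $\|e^{\G h'}-e^{\G h}\|\le\|h'-h\|_0$. Separate the times after $-1$ from those before $-1$ and use Proposition~\ref{prop:H}:
\[
\begin{aligned}
\E\|h'-h\|_0&\le(m'-m)\Big\{\|\one_{[-1,1]}\|_0+\int_1^SA_0(s)\,\dd s\Big\}\\
&\quad+C\Delta\Big\{\int_S^\infty\|k_{0,s}\|_0\,\dd s+\int_1^S(S-s)^{-\gamma}A_0(s)\,\dd s\Big\}\\
&\le C(m'-m)\{D^{1+2\gamma}+D\log D\}+C\Delta\{D+D^{1-2\gamma}\log D\}.
\end{aligned}
\]
This is at most $C\{(m'-m)D^{1+2\gamma}+(a-a')D\}$.

\emph{Changing the branching ratio.} Given $h'$, the laws $e^{\G'h'}$ and $e^{\G h'}$ are those of the records of two processes on $(-S,1]$. Their intensities are $n(h'+\rho'\tilde Y)$ and $n(h'+\rho\tilde Y)$, where $\tilde Y(u)=\int_{(-S,u)}k(u-v)X(\dd v)$. The integrand in \eqref{eq:kl} is at most $2(a-a')^2\tilde Y/n$. Under the first law, averaged over $h'$, we have $\E\tilde Y\le2n\bar x'$. By Jensen's inequality, the mean total variation distance is at most $C(a-a')\sqrt{S+1}\le C(a-a')D$.
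\end{proof}

\begin{remark}[The effective horizon]
For a process started at $-cT$, the bound of \cite[Theorem~2.2]{HM} limits the relative accuracy for the margin to $(1+c)^{-1/2}$. Theorems~\ref{thm:upper} and~\ref{thm:lower} say that a stationary record with a lull behaves as if $c\asymp\log^2T$. The rate for $m$ has the same origin. At time zero, the excitation from before $-S$ fluctuates by $S^{-\gamma-1/2}=(\log T)^{-1-2\gamma}$ around its mean, and the record cannot tell this fluctuation from a change of baseline.
\end{remark}

\section{Records without a lull}\label{sec:none}

For $\gamma>1/2$, the restriction to lulls in Theorem~\ref{thm:upper} cannot be removed. We use one external limit theorem \cite[Theorem~2.6]{HXZ}. It states that, for $\gamma\in(1/2,1)$ and the process started empty at time $0$, $W/n$ converges in law in the Skorokhod space to a continuous nonnegative process $V$. This process solves a square-root Volterra equation with Mittag-Leffler kernel, and $\E V(t)>0$ for $t>0$.

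\begin{theorem}[No consistent estimator]\label{thm:none}
Let $\gamma\in(1/2,1)$ and $\vartheta\in\Theta$. Then $\liminf_T\PP_\vartheta(\cL=\emptyset)>0$. Moreover, there is $\varepsilon>0$ such that
\[
\limsup_{T\to\infty}\TV\big(P^T_\vartheta,P^T_{\vartheta'}\big)<1
\]
for all $\vartheta'\in\Theta$ with $0\le m'-m\le\varepsilon$ and $0\le a-a'\le\varepsilon$. In particular, no estimator of $a$ or of $m$ is consistent at all points of a nonempty open subset of $\Theta$.
\end{theorem}

\begin{proof}
\emph{Step 1 (the intensity can stay high).} Since $V$ is continuous and $\E V(1)>0$, there are $\eta\in(0,1)$ and an integer $J$ with $p_0:=\PP(\inf_{[1,1+1/J]}V>\eta)>0$. Keeping only the clusters founded after time $-1$ decreases $W$ and gives an empty-start process. Hence $\liminf_T\PP(\inf_{[0,1/J]}W>\eta n)\ge p_0$. This event and its translates are increasing in the Poisson process of clusters, so they are positively correlated by the Harris--FKG inequality \cite[Theorem~20.4]{LP}. By stationarity,
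\[
\liminf_T\PP\big(\inf\nolimits_{[0,1]}W>\eta n\big)\ge p:=p_0^J .
\]
With probability tending to one, $h_0\le D^3$ on $[1/D,1]$, as in the proof of Theorem~\ref{thm:upper}. On both events $Y\ge\eta n-D^3>\sqrt n$ there, so $\cL$ is empty. This proves the first claim.

\emph{Step 2 (the two pasts).} Use the coupling and the notation $\Delta$ from the proof of Theorem~\ref{thm:lower}. The function $h_0'-h_0$ is nonnegative and nonincreasing, so it is almost surely bounded by $\zeta=W'(0)-W(0)$. Given $N$, the process $N'-N$ has branching ratio $\rho'$ and immigration
\[
\iota(u)=m'-m+(\rho'-\rho)\int_{(-\infty,u)}k(u-v)X(\dd v),\qquad \E\iota(u)\le C\Delta .
\]
The variable $\zeta$ is the sum of $\iota(0)$, the contribution of the points of $N'-N$ up to time $-1$, and the contribution of its points in $(-1,0)$. The first two terms have mean at most $C\Delta$. Given $N$ and the points of $N'-N$ up to time $-1$, the points in $(-1,0)$ have an immigration whose mean at time $-s$ is at most $C\Delta(1-s)^{-\gamma}$. Lemma~\ref{lem:layer} with $q=1$ gives
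\[
\E\min\{1,\zeta\}\le C\Delta+C\Delta\int_0^1(1-s)^{-\gamma}s^{-(1+\gamma)/2}\,\dd s\le C\Delta .
\]

\emph{Step 3 (the two records).} Given $(h_0,h_0')$, the records have intensities $\lambda=n(h_0+\rho Y)$ and $\lambda'=n(h_0'+\rho'Y)\ge\lambda$. Let $\tau$ be the first time at which $h_0+\rho Y<\eta n$, capped at $1$. Before $\tau$,
\[
\frac{(\lambda-\lambda')^2}{\lambda'}\le\frac{2\zeta^2}{\eta}+\frac{4\Delta^2Y}{n}.
\]
By \eqref{eq:kl}, the conditional laws of the records are at distance at most
\[
\PP(\tau<1\mid h_0)+\min\{1,\zeta/\sqrt\eta\}+\Delta\Big(\frac2n\,\E\Big[\int_0^1Y\,\Big|\,h_0\Big]\Big)^{1/2}.
\]
Taking expectations gives $\limsup_T\TV(P^T_\vartheta,P^T_{\vartheta'})\le1-p+C\Delta/\sqrt\eta$. This is less than one for small $\Delta$. An estimator consistent at two distinct values would force the distance to tend to one.
\end{proof}

\section{Discussion}\label{sec:discussion}

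Long memory works in two directions near criticality. It prevents a window from containing many relaxation times, which is why the margin cannot be learned after an empty start. It also lets the window record a growing part of its own past. For a stationary record the second effect extends the horizon by the factor $\log^2T$, and no further. The margin then becomes learnable, always when $\gamma\le1/2$ and on lulls when $\gamma>1/2$. The exogenous rate is still the better determined parameter, but its confusion with the remote past limits it to a logarithmic rate as well.

These are asymptotic statements about a known kernel. The estimator relies on the analytic form of $g$, and its constants are far from optimised. The lower bound, on the other hand, applies to every procedure and to every larger model that contains this one. For any such procedure, squaring the length of the record along \eqref{eq:scaling} can at best halve the order of the relative error in the distance to criticality.

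Three questions remain open. First, for $\gamma>1/2$ we have treated records with a lull and records whose intensity stays of the order of its mean. We expect these two cases to exhaust the probability in the limit, but we have not proved it. Second, it is not known whether the rates \eqref{eq:rates} survive when $\gamma$ or the short-time shape of the kernel must be estimated. Third, the sharp constants should depend on the potential-theoretic size of the lull set, and finding them would require a limit experiment for the stationary record.

\end{document}
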